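\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathfrak M}
\newcommand{\ww}{\mathbf w}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Dimension-free matrix-weighted inequalities]{Helson--Szeg\H{o} majorants and dimension-free matrix-weighted norm inequalities}
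\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L52, 42B25; Secondary 42A50, 42B20}
\keywords{Matrix weights, noncommutative maximal inequalities, Hilbert transform, extrapolation, dimension-free}

\begin{document}

\begin{abstract}
We construct a weighted theory on noncommutative $L_p$-spaces whose constants do not depend on the size of the matrices, answering a question of Hong and Yin. The Hilbert transform $H$ is bounded on a symmetric matrix-weighted space exactly when the positive elements of the space and of its dual have majorants $u$ with $-\kappa u\le Hu\le\kappa u$. The noncommutative Hardy--Littlewood maximal inequality holds on both spaces exactly when these elements have matrix $A_2$ majorants. Both equivalences hold with absolute constants. In particular, a bound for $H$ forces a bound for the maximal operator on the space and on its dual. The proofs rest on two bilinear trace inequalities. We also obtain dimension-free extrapolation from $L_2$, and show that no class of weights with a dimension-free factorization can give dimension-free bounds for all Calder\'on--Zygmund operators.
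\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$. For a scalar weight $w$ on the line, the Muckenhoupt condition $A_p$ is equivalent to the boundedness on $L_p(w)$ of the Hardy--Littlewood maximal operator \cite{Mu}, and also to that of the Hilbert transform
\[
 Hf(x)=\mathrm{p.v.}\,\frac1\pi\int_\R\frac{f(t)}{x-t}\,dt;
\]
see \cite{HMW}. By Rubio de Francia's theorem \cite{RdF}, weighted estimates at one exponent propagate to all the others. There is also a description of these weights by conjugate functions, due to Helson and Szeg\H{o} \cite{HS} for $p=2$ and developed by Cotlar and Sadosky \cite{CS}. Its building blocks are the weights satisfying $|Hu|\le\kappa u$.

For $d\times d$ matrix weights acting on vectors, the boundedness of $H$ was characterized in \cite{TV,NT,Vo}. At $p=2$ the condition is
\[
 [u]_{A_2}:=\sup_I\big\|\langle u\rangle_I^{1/2}\langle u^{-1}\rangle_I^{1/2}\big\|^2<\infty,
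 \qquad \langle u\rangle_I=\frac1{|I|}\int_Iu .
\]
The constant in this theorem must grow with $d$ \cite{GPTV}, and so must the constant in the matrix Carleson embedding theorem \cite{NPTV}. Dimension-free $A_2$ estimates are known for special operators, such as the sparse operators of \cite{LP}. Operator versions of the Helson--Szeg\H{o} theorem in $L_2$ can be found in \cite{BU,LX}.

Hong and Yin \cite{HY} recently proposed a two-sided theory. Let $\NN=L_\infty(\R)\bar\otimes M_d(\C)$, with trace $\tau=\int\tr$. A \emph{matrix weight} is a locally integrable, almost everywhere positive definite function $w:\R\to M_d(\C)$, and
\[
 \|f\|_{L_p(\NN,w)}=\|w^{1/2p}fw^{1/2p}\|_{L_p(\NN)} .
\]
They introduced a class $A_p(\NN)$ which characterizes the noncommutative maximal inequality for the averages $A_If=\langle f\rangle_I\chi_I$, and proved an extrapolation theorem for it. Their argument needs the maximal inequality to pass to the dual space. They obtain this from the vector-valued theory, at the cost of a power of $d$. In \cite[Section 6.1]{HY} they single out the removal of $d$ as the step towards a truly noncommutative theory. They ask whether some other generalization of the $A_p$ condition gives dimension-free bounds for the maximal operator, the Hilbert transform or Calder\'on--Zygmund operators.

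We give such a generalization for the maximal operator and the Hilbert transform, together with an extrapolation theorem. We also show that the full Calder\'on--Zygmund class cannot be included in a theory of this kind.

\subsection{Two characteristics defined by majorants}
Throughout the paper we write
\[
 w'=w^{-p'/p},\qquad X=L_p(\NN,w),\qquad X'=L_{p'}(\NN,w').
\]
The spaces $X$ and $X'$ are dual to each other under $\tau(fg)$. Let $\|H\|_X$ be the norm of $H$ on $X$, and let $\MM_p(w)$ be the least constant in
\[
 \big\|{\sup_I}^+A_If\big\|_X\le \MM_p(w)\|f\|_X,\qquad f\ge0 .
\]
For fixed $d$, each of these quantities is finite exactly when $w\in A_p(\NN)$. We assume this as a qualitative hypothesis. No constant in our theorems involves $d$ or the $A_p(\NN)$ characteristic.

\begin{definition}\label{def:main}
Let $w\in A_p(\NN)$. A \emph{majorant} of a nonzero positive $f\in X$ is a matrix weight $u\ge f$ with $\|u\|_X\le2\|f\|_X$, and similarly in $X'$. A matrix weight $u$ in $X$ or $X'$ is \emph{$\kappa$-sectorial} if
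\[
 -\kappa u\le Hu\le\kappa u\quad\text{almost everywhere}.
\]
We denote by $[w]_{HS_p}$ the infimum of all $\kappa\ge1$ such that every nonzero positive element of $X$ and of $X'$ has a $\kappa$-sectorial majorant. We denote by $[w]_{R_p}$ the infimum of all $N$ such that every such element has a majorant with $[u]_{A_2}\le N$.
\end{definition}

Both characteristics are unchanged when $(p,w)$ is replaced by $(p',w')$.

\subsection{The Hilbert transform and the maximal inequality}
Let $H_\varepsilon$ be the truncation of $H$ to $|x-t|>\varepsilon$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d\ge1$, $1<p<\infty$, $w\in A_p(\NN)$ and $\kappa=[w]_{HS_p}$. Then
\begin{enumerate}
\item[(i)] $\kappa/3\le\|H\|_X\le C\kappa^5$;
\item[(ii)] $\max\{\MM_p(w),\MM_{p'}(w')\}\le C\kappa^4$;
\item[(iii)] $\|{\sup_{\varepsilon>0}}^+H_\varepsilon f\|_X\le C\kappa^9\|f\|_X$ for all $f\in X$.
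\end{enumerate}
In particular,
\begin{equation}\label{eq:HtoM}
 \max\{\MM_p(w),\MM_{p'}(w')\}\le 81\,C\,\|H\|_X^4 .
\end{equation}
\end{theorem}

By (i), any condition that gives a dimension-free bound for $H$ implies a dimension-free bound for $[w]_{HS_p}$. So this is the largest class that can answer the question for the Hilbert transform. For $d=1$ it is Muckenhoupt's class. Part (ii) comes from a characterization of the maximal inequality itself.

\begin{theorem}\label{thm:maximal}
For all $d\ge1$, $1<p<\infty$ and $w\in A_p(\NN)$,
\[
 \tfrac13[w]_{R_p}\le\max\{\MM_p(w),\MM_{p'}(w')\}\le216\,[w]_{R_p}^2 .
\]
\end{theorem}

The commutative model for these statements is the work of Rutsky \cite{Ru1,Ru2} on Banach lattices; see also \cite{Ni}. He used $A_2$ majorants to pass from a singular integral to the maximal operator on a lattice and its dual. The scalar arguments rely on powers and products of lattices and on the self-improvement of $A_p$ weights. We replace them by two inequalities in which neither $p$ nor $w$ affects the constant.

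The first is a bilinear Carleson embedding (Theorem~\ref{thm:embedding}). If positive matrices $y_Q$, indexed by dyadic intervals, satisfy $\sum_{Q\subset R}y_Q\le\int_Rv$ for every dyadic $R$, then
\[
 \sum_Q\tr(\langle u\rangle_Q\,y_Q)\le\tfrac92\,[u]_{A_2}[v]_{A_2}\,\tau(uv).
\]
This differs from the embeddings for vector functions in \cite{CT,PPR}, whose constants depend on $d$. The second is a domination principle (Theorem~\ref{thm:domination}). If $u$ and $v$ are $\kappa$-sectorial and $-u\le f\le u$, then
\[
 \|v^{1/2}(Hf)v^{1/2}\|_1\le C\kappa^5\tau(uv).
\]

\subsection{The extrapolation theorem}
For extrapolation we use the norm of $H$ on columns. With $\ww=w^{1/2p}$ and $|x|^2=x^*x$, let $K_p(w)$ be the least constant in
\begin{equation}\label{eq:column}
 \Big\|\Big(\sum_i|\ww(Hf_i)\ww|^2\Big)^{1/2}\Big\|_p\le K_p(w)\Big\|\Big(\sum_i|\ww f_i\ww|^2\Big)^{1/2}\Big\|_p .
\end{equation}
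It is finite for every $w\in A_p(\NN)$ and satisfies $K_{p'}(w')=K_p(w)$. It lies between $\|H\|_X$ and the completely bounded norm of $H$, and it equals $\|H\|_X$ when $p=2$ or $d=1$. Thus it controls all the quantities in Theorem~\ref{thm:main}. Let $\NN_c$ denote the bounded functions of compact support.

\begin{theorem}\label{thm:extrapolation}
Let $(T_\alpha)$ be linear maps from $\NN_c$ to the measurable $M_d(\C)$-valued functions, and let $\Phi$ be increasing. Suppose that
\[
 \big\|{\sup_\alpha}^+T_\alpha f\big\|_{L_2(\NN,w)}\le\Phi(K_2(w))\|f\|_{L_2(\NN,w)}
\]
for all $w\in A_2(\NN)$ and $f\in\NN_c$. Then, for all $1<p<\infty$, $w\in A_p(\NN)$ and $f\in\NN_c$,
\[
 \big\|{\sup_\alpha}^+T_\alpha f\big\|_{L_p(\NN,w)}\le8\,\Phi\big(\sqrt2\,K_p(w)\big)\|f\|_{L_p(\NN,w)} .
\]
\end{theorem}

As in \cite{HY}, the proof goes through a factorization. To extrapolate from $r$ to the unweighted space $L_p$, one enlarges a given $u\in L_s^+(\NN)$, where $1/s=|1/r-1/p|$, to a function $v$ such that $v^{r}$ (if $r<p$) or $v^{-r}$ (if $r>p$) is a good weight. Our last result limits what ``good'' can mean, whatever class of weights is chosen.

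\begin{theorem}\label{thm:obstruction}
Let $1<p,r<\infty$, $p\ne r$ and $1/s=|1/r-1/p|$. For every $d$ there are an invertible $u\in L_s^+(\NN)$ and convolution operators $T_\epsilon$, $\epsilon\in\{\pm1\}^d$, whose Calder\'on--Zygmund constants are bounded by an absolute constant, with the following property. Let $v\ge u$ and $\|v\|_s\le2\|u\|_s$. Put $w=v^r$ if $r<p$ and $w=v^{-r}$ if $r>p$. If $w\in A_r(\NN)$, then
\[
 \max_\epsilon\|T_\epsilon\|_{L_r(\NN,w)\to L_r(\NN,w)}\ge c_{p,r}\,d^{1/2s}.
\]
\end{theorem}

We note two limits of scope. We do not decide whether $\MM_p(w)$ alone controls $\MM_{p'}(w')$ independently of $d$, which is the first question of \cite[Section 6.1]{HY}; we work with self-dual characteristics instead. Also, Theorem~\ref{thm:extrapolation} starts from the exponent $2$ only.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the basic facts on weighted spaces and sectorial weights. Section~\ref{sec:maximal} contains the Carleson embedding and the proof of Theorem~\ref{thm:maximal}. Section~\ref{sec:hilbert} contains the domination principle and the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:extrapolation} and~\ref{thm:obstruction} are proved in Section~\ref{sec:extrapolation}. Section~\ref{sec:problems} lists some questions.

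\section{Preliminaries on weighted spaces}\label{sec:prelim}

The letter $C$ denotes an absolute constant. For a single matrix, $\|\cdot\|_q$ is the Schatten norm, $\|\cdot\|$ is the operator norm, and $\Re A=(A+A^*)/2$. Products and inverses of functions are taken pointwise.

\subsection{Order and maximal norms}
If $-u\le f\le u$, then $f=u^{1/2}yu^{1/2}$ with a contraction $y$, and so $\|f\|_X\le\|u\|_X$. For self-adjoint $f\in X$, the function
\[
 |f|_w=\ww^{-1}|\ww f\ww|\ww^{-1}
\]
satisfies $\pm f\le|f|_w$ and has the same norm as $f$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \|v^{1/2}fv^{1/2}\|_1\le\|v\|_{X'}\|f\|_X,\qquad v\ge0 .
\end{equation}

The maximal norm $\|\sup_\alpha^+x_\alpha\|_X$ is the infimum of $\|b\|_{2p}\|c\|_{2p}$ over all factorizations $\ww x_\alpha\ww=by_\alpha c$ with contractions $y_\alpha\in\NN$ \cite{Ju}. It is at most $\|U\|_X$ if $-U\le x_\alpha\le U$ for all $\alpha$. We use three facts from \cite[Section~2]{JX}. The maximal norm is the supremum of the maximal norms of the finite subfamilies. For a positive family it is the infimum of $\|U\|_X$ over all $U$ dominating the family, and this infimum is attained by weak compactness. For a finite positive family,
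\begin{equation}\label{eq:dual}
 \big\|{\sup_\alpha}^+x_\alpha\big\|_X=\sup\Big\{\sum_\alpha\tau(x_\alpha g_\alpha):\ g_\alpha\ge0,\ \Big\|\sum_\alpha g_\alpha\Big\|_{X'}\le1\Big\}.
\end{equation}

\subsection{Qualitative facts}
By \cite[Lemma~3.7]{HY}, $w\in A_p(\NN)$ if and only if the weight $A\mapsto w^{1/2}Aw^{1/2}$ on $S_2^d$ is a matrix $A_p$ weight in the sense of \cite{Vo}. The space $X$ is the corresponding vector-valued weighted space, with an equivalent norm. By \cite{TV,NT,Vo}, $H$ is therefore bounded on $X$ if and only if $w\in A_p(\NN)$. In that case $w'\in A_{p'}(\NN)$, the constants $\MM_p(w)$ and $\MM_{p'}(w')$ are finite, and $\NN_c$ is dense in $X$ \cite{HY}. We have $\|H\|_{X'}=\|H\|_X\ge1$, since $H$ is antisymmetric and $H^2=-1$. Also $\MM_p(w)\ge1$.

Let $P_y$ denote both the Poisson kernel and convolution with it. For positive $f\in X$, choose $\mathsf Mf$ dominating all $A_If$, with $\|\mathsf Mf\|_X\le\MM_p(w)\|f\|_X$. Using intervals with rational endpoints, we see that for almost every $x$,
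\begin{equation}\label{eq:M}
 \langle f\rangle_I\le\mathsf Mf(x)\quad\text{for all }I\ni x,\qquad P_yf(x)\le\mathsf Mf(x)\quad\text{for all }y>0 .
\end{equation}
The second inequality holds because $P_y$ is an average of centered interval averages. In particular the operators $P_y$ are uniformly bounded on $X$ and on $X'$.

Taking $f=\chi_{[0,1]}1_d$ in \eqref{eq:M} shows that $(1+|x|)^{-1}1_d$ belongs to $X$, and likewise to $X'$. By duality, every $f\in X$ is integrable against $(1+|x|)^{-1}$. Hence the Cauchy integral
\[
 \CC f(z)=\frac i\pi\int_\R\frac{f(t)}{z-t}\,dt,\qquad \Im z>0,
\]
is analytic, and its value at each point depends continuously on $f\in X$. The identity
\begin{equation}\label{eq:cauchy}
 \CC f(x+iy)=P_y(f+iHf)(x)
\end{equation}
extends from $\NN_c$ to $X$ by density. Thus $\CC f$ has boundary values $f+iHf$ almost everywhere. The same holds in $X'$.

\subsection{Sectorial weights}
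Call a matrix $G$ \emph{$\kappa$-sectorial} if $v=\Re G$ is positive definite and $\pm\Im G\le\kappa v$. Then $G=v^{1/2}(1+iJ)v^{1/2}$ with $J=J^*$ and $\|J\|\le\kappa$. Since $\Re(1+iJ)^{-1}=(1+J^2)^{-1}$,
\begin{equation}\label{eq:inverse}
 (1+\kappa^2)^{-1}v^{-1}\le\Re(G^{-1})\le v^{-1}.
\end{equation}
If $u$ is a $\kappa$-sectorial weight, then by \eqref{eq:cauchy} all values of $\CC u$ are $\kappa$-sectorial matrices. The next lemma is due to Cotlar and Sadosky \cite{CS} for scalars; see also \cite{Le}.

\begin{lemma}\label{lem:A2}
A $\kappa$-sectorial weight satisfies $[u]_{A_2}\le\pi^2(1+\kappa^2)$.
\end{lemma}

\begin{proof}
The function $\Re\big((\CC u)^{-1}\big)$ is positive and harmonic. It therefore dominates the Poisson integral of its boundary values, as one sees by testing on vectors. Applying \eqref{eq:inverse} on the boundary and in the interior gives
\[
 P_y(u^{-1})(x)\le(1+\kappa^2)\,(P_yu(x))^{-1}.
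\]
For $I=[x-y,x+y]$ and $g\ge0$ we have $\langle g\rangle_I\le\pi P_yg(x)$. Hence $\langle u^{-1}\rangle_I\le\pi^2(1+\kappa^2)\langle u\rangle_I^{-1}$.
\end{proof}

Majorants are produced by the iteration of Rubio de Francia \cite{RdF}.

\begin{lemma}\label{lem:iteration}
We have $[w]_{HS_p}\le3\|H\|_X$ and $[w]_{R_p}\le3\max\{\MM_p(w),\MM_{p'}(w')\}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat a nonzero positive $f\in X$. Let $f_0=f+\delta(1+|x|)^{-1}1_d$, with $\delta>0$ so small that $\|f_0\|_X\le\frac43\|f\|_X$.

Put $K=\|H\|_X$, $f_{n+1}=|Hf_n|_w$ and $u=\sum_{n\ge0}(3K)^{-n}f_n$. Then $u$ is a majorant of $f$, and $\pm Hu\le\sum_n(3K)^{-n}f_{n+1}\le3Ku$.

For the second bound, put $K=\MM_p(w)$ and $f_{n+1}=\mathsf Mf_n$. The same series gives a majorant with $\langle u\rangle_I\le3Ku(x)$ for almost every $x\in I$. Inverting and averaging over $I$ yields $\langle u^{-1}\rangle_I\le3K\langle u\rangle_I^{-1}$.
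\end{proof}

\section{A bilinear Carleson embedding and the maximal characterization}\label{sec:maximal}

The purpose of this section is to prove the following inequality and to deduce Theorem~\ref{thm:maximal}.

\begin{theorem}\label{thm:embedding}
Let $u,v$ be matrix $A_2$ weights and let $\DD$ be a dyadic system. Let $(y_Q)_{Q\in\DD}$ be positive semidefinite matrices such that
\begin{equation}\label{eq:carleson}
 \sum_{Q\subset R}y_Q\le\int_Rv,\qquad R\in\DD .
\end{equation}
Then
\[
 \sum_{Q\in\DD}\tr(\langle u\rangle_Q\,y_Q)\le\tfrac92\,[u]_{A_2}[v]_{A_2}\,\tau(uv).
\]
\end{theorem}

In place of stopping intervals, we build along each branch of the dyadic tree two matrices which dominate the harmonic means of $u$ and $v$. A potential pays for their variation. The method is that of primal-dual online optimization. Fractional powers of an increasing matrix are used in adaptive regularization \cite{GKS}, and an online primal-dual algorithm for a semidefinite program with matrix variables appears in \cite{NTU}. Here two matrices are updated together, and each measures the cost of moving the other.

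\subsection{The potential}
For positive definite matrices $S,T$, define
\begin{equation}\label{eq:potential}
 \Psi(S,T)=\inf_{\alpha,\beta>0}\big[\tr(\alpha\beta)+\tr(\alpha^{-1}S)+\tr(\beta^{-1}T)\big].
\end{equation}
This function is increasing in each variable.

\begin{lemma}\label{lem:potential}
The infimum is attained at a unique pair $a=a(S,T)$, $b=b(S,T)$, and the following hold.
\begin{enumerate}
\item[(i)] $\Psi(S,T)=3\tr(ab)$. The function $\Psi$ is smooth and homogeneous of degree $2/3$, and its gradient is $(a^{-1},b^{-1})$.
\item[(ii)] $a(S,T)$ is increasing in $S$ and decreasing in $T$.
\item[(iii)] If $a'=a(S',T)$, then $\tr((a-a')b)\le\frac23\,[\Psi(S,T)-\Psi(S',T)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a sublevel set of the bracket, $\alpha^{-1}$ and $\beta^{-1}$ are bounded. The first term then bounds $\alpha$ and $\beta$. So a minimizer $(a,b)$ exists, and it satisfies the critical point equations
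\[
 aba=S,\qquad bab=T .
\]
Thus $(ab)^3=ST$. As $ab$ is similar to a positive definite matrix, it is the principal cube root of $ST$. From $aT=(ab)^2$ and $S=(ab)a$ we obtain
\[
 a=T^{-1/2}(T^{1/2}ST^{1/2})^{2/3}T^{-1/2}=S^{1/2}(S^{1/2}TS^{1/2})^{-1/3}S^{1/2},
\]
and a symmetric formula for $b$. This proves uniqueness and smoothness. By the L\"owner--Heinz inequality it also proves (ii).

At the minimizer all three terms in \eqref{eq:potential} equal $\tr(ab)$, so $\Psi=3\tr(ab)=3\tr\big((ST)^{1/3}\big)$. With $(\alpha,\beta)=(a,b)$ held fixed, the bracket is an affine function of $(S,T)$ which dominates $\Psi$ and touches it at the given point. This identifies the gradient and proves (i).

For (iii), let $b'=b(S',T)$. In the problem defining $\Psi(S',T)$, compare the minimizer $(a',b')$ with the pair $(a',b)$. The middle terms cancel, leaving
\[
 2\tr(a'b')\le\tr(a'b)+\tr(b^{-1}T)=\tr(a'b)+\tr(ab).
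\]
Hence $\tr((a-a')b)\le2[\tr(ab)-\tr(a'b')]$.
\end{proof}

\begin{lemma}\label{lem:update}
Let $S_0,T_0,\sigma,\rho$ be positive definite. There are $s,t\ge0$ such that, with $S=S_0+s$ and $T=T_0+t$,
\[
 a(S,T)\ge\sigma^{-1},\qquad b(S,T)\ge\rho^{-1},\qquad \tr(\sigma s)+\tr(\rho t)\le\Psi(S,T)-\Psi(S_0,T_0).
\]
\end{lemma}

\begin{proof}
Maximize $\Psi(S_0+s,T_0+t)-\tr(\sigma s)-\tr(\rho t)$ over $s,t\ge0$. The maximum is attained, because monotonicity and homogeneity show that $\Psi$ grows sublinearly. Comparison with $s=t=0$ gives the last inequality. Differentiating at the maximizer in positive directions gives $a^{-1}\le\sigma$ and $b^{-1}\le\rho$.
\end{proof}

\subsection{Proof of the embedding}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
We may assume that $\tau(uv)<\infty$ and that only finitely many $y_Q$ are nonzero. Treating the maximal intervals separately, we may assume that all these $Q$ belong to generations $0,\dots,n$ of one interval $Q_0$. Let $\E$ be the average over $Q_0$, and let $\E_k$ be the conditional expectation onto generation $k$. Put
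\[
 y_k=\sum_{Q\text{ of generation }k}|Q|^{-1}y_Q\chi_Q,\qquad Y_k=\E_k\sum_{j\ge k}y_j .
\]
Condition \eqref{eq:carleson} says that $Y_k\le\E_kv$. The sum to be estimated is $|Q_0|\sum_k\E\tr(\E_k(u)y_k)$.

Fix $\delta>0$ and set $S_{-1}=T_{-1}=\delta1_d$. For $k=0,\dots,n$, apply Lemma~\ref{lem:update} on each interval of generation $k$, with data $S_{k-1}$, $T_{k-1}$, $\sigma=\E_k(u^{-1})$ and $\rho=\E_k(v^{-1})$. We obtain $S_k=S_{k-1}+s_k$ and $T_k=T_{k-1}+t_k$, which are constant on these intervals. Write $a_k,b_k,\Psi_k$ for the values of $a,b,\Psi$ at $(S_k,T_k)$. The $A_2$ conditions give
\begin{equation}\label{eq:dominated}
 \E_ku\le[u]_{A_2}\,a_k,\qquad Y_k\le\E_kv\le[v]_{A_2}\,b_k .
\end{equation}

We first bound the final potential. Since $s_k$ and $t_k$ are $\E_k$-measurable, Lemma~\ref{lem:update} gives
\[
 \E\tr(u^{-1}S_n+v^{-1}T_n)=O(\delta)+\sum_{k=0}^n\E\tr\big(\E_k(u^{-1})s_k+\E_k(v^{-1})t_k\big)\le O(\delta)+\E\Psi_n .
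\]
Choosing $\alpha=\frac32u(x)$ and $\beta=\frac32v(x)$ in \eqref{eq:potential}, we have almost everywhere
\[
 \Psi_n\le\tfrac94\tr(uv)+\tfrac23\tr(u^{-1}S_n+v^{-1}T_n).
\]
The function $\Psi_n$ takes finitely many values. We may therefore average and absorb, which gives
\begin{equation}\label{eq:final}
 \E\Psi_n\le\tfrac{27}4\,\E\tr(uv)+O(\delta).
\end{equation}

Next we sum by parts. Since $a_{-1}=\delta^{1/3}1_d$ and $a_k-a_{k-1}$ is $\E_k$-measurable,
\[
 \sum_{k=0}^n\E\tr(a_ky_k)=\delta^{1/3}\E\tr Y_0+\sum_{k=0}^n\E\tr\big((a_k-a_{k-1})Y_k\big).
\]
Put $a_k'=a(S_{k-1},T_k)$. By Lemma~\ref{lem:potential}(ii), $a_k'\le a_{k-1}$ and $a_k'\le a_k$. Using \eqref{eq:dominated} and Lemma~\ref{lem:potential}(iii), we get
\begin{align*}
 \tr\big((a_k-a_{k-1})Y_k\big)&\le\tr\big((a_k-a_k')Y_k\big)\le[v]_{A_2}\tr\big((a_k-a_k')b_k\big)\\
 &\le\tfrac23[v]_{A_2}\big(\Psi_k-\Psi(S_{k-1},T_k)\big)\le\tfrac23[v]_{A_2}(\Psi_k-\Psi_{k-1}).
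\end{align*}
The last expression telescopes. Combining this with \eqref{eq:dominated} and \eqref{eq:final}, and letting $\delta\to0$, we obtain
\[
 \sum_k\E\tr(\E_k(u)y_k)\le\tfrac92\,[u]_{A_2}[v]_{A_2}\,\E\tr(uv).
\]
Multiplying by $|Q_0|$ finishes the proof.
\end{proof}

\subsection{The maximal inequality}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
The first inequality is in Lemma~\ref{lem:iteration}. For the second, let $N>[w]_{R_p}$ and let $f\in X$ be positive and nonzero. Take finitely many positive $g_Q\in X'$, indexed by intervals of a dyadic system, with $\|\sum g_Q\|_{X'}=1$. Choose majorants $u$ of $f$ and $v$ of $\sum g_Q$ with $A_2$ characteristics at most $N$. The matrices $y_Q=\int_Qg_Q$ satisfy \eqref{eq:carleson}. Hence
\[
 \sum_Q\tau(A_Q(f)g_Q)\le\sum_Q\tr(\langle u\rangle_Q\,y_Q)\le\tfrac92N^2\tau(uv)\le18N^2\|f\|_X .
\]
By \eqref{eq:dual}, the dyadic maximal norm of $f$ is at most $18N^2\|f\|_X$.

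There are two dyadic systems such that every interval $I$ lies in an interval $Q$ of one of them with $|Q|\le6|I|$; this device was used for noncommutative maximal functions in \cite{Mei}. Then $A_If\le6A_Qf$, and so $\MM_p(w)\le216N^2$. The same argument applies to $X'$.
\end{proof}

\section{A domination principle for the Hilbert transform}\label{sec:hilbert}

In this section we pass from majorants to the Hilbert transform. The difficulty is that $-u\le f\le u$ gives no pointwise control of $Hf$ by $u$ and $Hu$.

\begin{theorem}\label{thm:domination}
Let $w\in A_p(\NN)$ and $\kappa\ge1$. Let $u\in X$ and $v\in X'$ be $\kappa$-sectorial weights. If $-u\le f\le u$, then
\[
 \|v^{1/2}(Hf)v^{1/2}\|_1\le C\kappa^5\tau(uv).
\]
\end{theorem}

We apply Cauchy's theorem to a complexified entropy. The scalar ancestor of this argument is the use of $z\log z$ in Zygmund's $L\log L$ theorem. For logarithmic and perturbation determinants in the study of the Hilbert transform, see \cite{MOS}.

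\subsection{The entropy functional}
Call a matrix $Z$ \emph{accretive} if $\Re Z\ge0$. Let $Z$ be accretive and let $G$ be $\kappa$-sectorial. If $ZG\xi=\mu\xi$ with $\xi\neq0$, then $\langle ZG\xi,G\xi\rangle=\mu\langle\xi,G\xi\rangle$. So either $\mu=0$ or
\[
 |\arg\mu|\le\frac\pi2+\arctan\kappa<\pi .
\]
If $\Re Z$ is positive definite, then $\mu\ne0$.

Let $\eta(\mu)=-\mu\log\mu$, with the principal branch and $\eta(0)=0$. Write $\tr\eta(A)$ for the sum of $\eta$ over the eigenvalues of $A$, counted with algebraic multiplicity. For accretive $Z_1,Z_2$ define
\[
 \EE_G(Z_1,Z_2)=\tr\eta(Z_1G)+\tr\eta(Z_2G)-\tr\eta\big((Z_1+Z_2)G\big).
\]
This is continuous in $(Z_1,Z_2,G)$. By the holomorphic functional calculus, it is holomorphic where the real parts of $Z_1,Z_2,G$ are positive definite. It is positively homogeneous of degree one in $(Z_1,Z_2)$, because the trace is additive. It is also invariant under
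\begin{equation}\label{eq:invariance}
 Z_j\longmapsto cZ_jc^*,\qquad G\longmapsto(c^*)^{-1}Gc^{-1}\qquad(c\text{ invertible}).
\end{equation}
Put $v=\Re G$. Invariance, homogeneity and compactness give the rough bound
\begin{equation}\label{eq:rough}
 |\EE_G(Z_1,Z_2)|\le C_{d,\kappa}\sum_{j=1,2}\|v^{1/2}Z_jv^{1/2}\|_1 .
\end{equation}
We use it only to check integrability. The quantitative input is the following lower bound.

\begin{proposition}\label{prop:entropy}
Let $G$ be $\kappa$-sectorial, where $\kappa\ge1$, and let $v=\Re G$. If $h$ is self-adjoint and $A_1,A_2$ are accretive, then
\[
 \Re\EE_G(A_1+ih,A_2-ih)\ge\|v^{1/2}hv^{1/2}\|_1-C\kappa^4\sum_{j=1,2}\|v^{1/2}A_jv^{1/2}\|_1 .
\]
\end{proposition}

We first treat $A_1=A_2=0$, and then estimate the perturbation.

\begin{lemma}\label{lem:mainterm}
We have $\Re\EE_G(ih,-ih)\ge\pi\|v^{1/2}hv^{1/2}\|_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:invariance} and continuity, we may assume that $G=1+iJ$ with $J=J^*$ and that $h$ is invertible.

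Let $k$ be any invertible self-adjoint matrix. If $k(1+iJ)\xi=\mu\xi$, then $\|\xi\|^2=(\Re\mu)\langle k^{-1}\xi,\xi\rangle$. Thus $k(1+iJ)$ has no eigenvalue on the imaginary axis. Deforming $J$ to $0$, we conclude that the number of its eigenvalues in the right half-plane equals the number of positive eigenvalues of $k$.

Since $\eta(i\mu)+\eta(-i\mu)=\pm\pi\mu$ when $\pm\Re\mu>0$, we have
\[
 \Re\EE_G(ih,-ih)=\pi\sum_j|\Re\mu_j|,
\]
where $\mu_j$ are the eigenvalues of $hG$. Let $E$ be the spectral subspace of $hG$ for the right half-plane. Its dimension $n$ is the number of positive eigenvalues of $h$. Let $B$ and $J_E$ be the orthogonal compressions of $h^{-1}$ and $J$ to $E$. Since $E$ is invariant under $hG$, compressing the identity $h^{-1}(hG)=G$ gives $B\,(hG)|_E=1+iJ_E$. So $B$ is invertible and
\[
 (hG)|_E=B^{-1}(1+iJ_E).
\]
All eigenvalues of this matrix lie in the right half-plane, so $B$ is positive definite by the previous paragraph. Taking traces gives $\sum_{\Re\mu_j>0}\Re\mu_j=\tr B^{-1}$.

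By Cauchy interlacing, the $l$-th largest eigenvalue of $B$ is at most the $l$-th largest eigenvalue of $h^{-1}$, for $1\le l\le n$. The latter numbers are the reciprocals of the positive eigenvalues of $h$. Hence $\tr B^{-1}\ge\tr h_+$. Applying the same argument to $-h$ and adding gives $\sum_j|\Re\mu_j|\ge\|h\|_1$.
\end{proof}

\begin{lemma}\label{lem:perturbation}
Suppose that $\Re(G^{-1})=1$, and put $m=\|A_1\|_1+\|A_2\|_1$. Then
\[
 \big|\Re\EE_G(A_1+ih,A_2-ih)-\Re\EE_G(ih,-ih)\big|\le C\Big(m+\sqrt{m\|h\|_1}\Big).
\]
\end{lemma}

\begin{proof}
For $\lambda>0$ and accretive $Z$, set
\[
 D(Z)=\log|\det(1+\lambda^{-1}ZG)|,\qquad R(Z)=(\lambda G^{-1}+Z)^{-1}.
\]
The normalization gives $\|R(Z)\|\le1/\lambda$. For $\mu\notin(-\infty,0)$,
\[
 \int_0^\Lambda\log(1+\mu/\lambda)\,d\lambda=\mu\log\Lambda+\mu+\eta(\mu)+o(1),\qquad\Lambda\to\infty .
\]
The terms linear in $\mu$ cancel in $\EE_G$, and therefore
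\begin{equation}\label{eq:representation}
 \Re\EE_G(Z_1,Z_2)=\int_0^\infty\big[D(Z_1)+D(Z_2)-D(Z_1+Z_2)\big]\,d\lambda .
\end{equation}

The spectral decompositions of $\Re A_j$ and $\Im A_j$ write $A_j$ as a sum of accretive rank-one matrices $\theta te$. Here $\theta\in\{1,i,-i\}$, $t>0$, and $e$ is a rank-one orthogonal projection. Let $(t_l)$ list all these coefficients for $j=1,2$, so that $\sum t_l\le2m$. For fixed $\lambda$, let $B_j$ be the sum of the terms of $A_j$ with $t\le\lambda$. Define nonnegative functions of $\lambda$ by
\[
 L=\sum_{t_l>\lambda}\log\Big(1+\frac{t_l}\lambda\Big),\qquad
 N^2=\sum_{t_l\le\lambda}\frac{t_l^2}{\lambda^2},\qquad
 M^2=\sum_l\min\Big\{2,\frac{s_l(h)}\lambda\Big\}^2,
\]
where $s_l(h)$ are the singular values of $h$. Then $\|B_j\|_2\le\lambda N$, and direct integration gives
\begin{equation}\label{eq:integrals}
 \int_0^\infty L\,d\lambda\le Cm,\qquad\int_0^\infty N^2\,d\lambda\le2m,\qquad\int_0^\infty M^2\,d\lambda=4\|h\|_1 .
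\end{equation}

\emph{The large terms.} For accretive $Z$,
\[
 \frac{\det(\lambda G^{-1}+Z+\theta te)}{\det(\lambda G^{-1}+Z)}=1+\theta t\tr(R(Z)e),
\]
and the reciprocal of this number is $1-\theta t\tr(R(Z+\theta te)e)$. Both have modulus at most $1+t/\lambda$. Hence $|D(Z+\theta te)-D(Z)|\le\log(1+t/\lambda)$. Removing the large terms one at a time preserves accretivity. So, for $Z_1=A_1+ih$ and $Z_2=A_2-ih$, replacing each $A_j$ by $B_j$ changes the integrand of \eqref{eq:representation} by at most $2L$.

\emph{The small terms.} Let $k\in\{h,-h,0\}$ and let $B$ be accretive. Then
\[
 D(ik+B)-D(ik)=\int_0^1\Re\tr\big(R(ik+tB)B\big)\,dt .
\]
The resolvent identity gives $\|R(ik+tB)-R(ik)\|_2\le\lambda^{-2}\|B\|_2$. The matrix $R(ik)-R(0)=-iR(ik)kR(0)$ has $l$-th singular value at most $\min\{2\lambda^{-1},\lambda^{-2}s_l(h)\}$. Its Hilbert--Schmidt norm is thus at most $M/\lambda$. Consequently
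\[
 \big|D(ik+B)-D(ik)-\Re\tr(R(0)B)\big|\le\lambda^{-2}\|B\|_2^2+\lambda^{-1}M\|B\|_2 .
\]
Apply this to $(k,B)=(h,B_1)$, $(-h,B_2)$ and $(0,B_1+B_2)$. In the combination appearing in \eqref{eq:representation}, the three terms $\Re\tr(R(0)B)$ cancel.

Altogether, the integrands of \eqref{eq:representation} for $(A_1+ih,A_2-ih)$ and for $(ih,-ih)$ differ by at most $2L+6N^2+4MN$. We conclude by \eqref{eq:integrals} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Put $\ell=\|v^{1/2}hv^{1/2}\|_1$ and $m_0=\sum_j\|v^{1/2}A_jv^{1/2}\|_1$. Let $\rho=(\Re(G^{-1}))^{-1}$. By \eqref{eq:inverse} we have $\rho\le2\kappa^2v$, so
\[
 \|\rho^{1/2}x\rho^{1/2}\|_1\le2\kappa^2\|v^{1/2}xv^{1/2}\|_1
\]
for every matrix $x$. The change \eqref{eq:invariance} with $c=\rho^{1/2}$ produces the normalization of Lemma~\ref{lem:perturbation}. The two lemmas now give
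\[
 \Re\EE_G(A_1+ih,A_2-ih)\ge\pi\ell-C\kappa^2\big(m_0+\sqrt{m_0\ell}\big)\ge\ell-C'\kappa^4m_0 .\qedhere
\]
\end{proof}

\subsection{Proof of the domination principle}

\begin{proof}[Proof of Theorem~\ref{thm:domination}]
In the upper half-plane put
\[
 G=\CC v,\qquad Z_1=\CC(2u+f),\qquad Z_2=\CC(2u-f),\qquad \varphi=\EE_G(Z_1,Z_2).
\]
The values of $G$ are $\kappa$-sectorial, and $\Re Z_j(x+iy)\ge P_yu(x)$ is positive definite. Hence $\varphi$ is a scalar analytic function. By \eqref{eq:rough} and \eqref{eq:holder},
\[
 \int_\R|\varphi(x+iy)|\,dx\le C_{d,\kappa}\|P_yv\|_{X'}\sum_j\|Z_j(\cdot+iy)\|_X .
\]
By \eqref{eq:cauchy}, the right side is bounded uniformly in $y$. So $\varphi$ belongs to the Hardy space $H^1$ of the half-plane, and its boundary function is integrable with integral zero.

By continuity of $\EE$, this boundary function equals
\[
 \EE_{v+iHv}(A_1+iHf,\,A_2-iHf),\qquad A_{1}=2(u+iHu)+f,\quad A_{2}=2(u+iHu)-f,
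\]
almost everywhere. The matrices $A_j$ are accretive. Since $\pm f\le u$ and $\pm Hu\le\kappa u$, we have $\|v^{1/2}A_jv^{1/2}\|_1\le(3+2\kappa)\tr(uv)$ pointwise. Integrating Proposition~\ref{prop:entropy} over $\R$ gives
\[
 0=\int_\R\Re\varphi\ge\|v^{1/2}(Hf)v^{1/2}\|_1-C\kappa^5\tau(uv).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:iteration} gives the first inequality in (i). For the remaining assertions it suffices to argue with an arbitrary $\kappa>[w]_{HS_p}$. Splitting into real and imaginary parts, we may restrict to self-adjoint functions.

Let $f\in X$ and $g\in X'$ be self-adjoint and nonzero. Choose $\kappa$-sectorial majorants $u$ of $|f|_w$ and $v$ of $|g|_{w'}$. Since $g=v^{1/2}yv^{1/2}$ with a contraction $y$, Theorem~\ref{thm:domination} gives
\[
 |\tau((Hf)g)|\le\|v^{1/2}(Hf)v^{1/2}\|_1\le C\kappa^5\tau(uv)\le4C\kappa^5\|f\|_X\|g\|_{X'} .
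\]
This proves (i).

By Lemma~\ref{lem:A2}, $[w]_{R_p}\le2\pi^2\kappa^2$. So (ii) follows from Theorem~\ref{thm:maximal}, and \eqref{eq:HtoM} follows from (i) and (ii).

For (iii), identity \eqref{eq:cauchy} gives $H_\varepsilon f=P_\varepsilon Hf+\psi_\varepsilon*f$, where
\[
 \psi_\varepsilon(t)=\frac{\chi_{\{|t|>\varepsilon\}}}{\pi t}-\frac{t}{\pi(t^2+\varepsilon^2)},\qquad|\psi_\varepsilon(t)|\le P_\varepsilon(t).
\]
By \eqref{eq:M}, we have $\pm H_\varepsilon f\le\mathsf M(|Hf|_w+|f|_w)$ for every $\varepsilon>0$. The norm of the right side is at most $\MM_p(w)(\|H\|_X+1)\|f\|_X\le C\kappa^9\|f\|_X$.
\end{proof}

\section{Dimension-free extrapolation and its limits}\label{sec:extrapolation}

We first record the properties of $K_p(w)$ stated in the introduction. For fixed $d$, the norm on the right of \eqref{eq:column} is equivalent to $\|(\sum_i\|\ww f_i\ww\|_{S_2^d}^2)^{1/2}\|_{L_p(\R)}$. Randomizing with complex Gaussian variables shows that $K_p(w)$ is finite for $w\in A_p(\NN)$, and that it equals $\|H\|_X$ when $d=1$. Equality at $p=2$ is immediate. The column spaces with exponents $p$ and $p'$ are dual to each other under $\sum_i\tau(g_i^*f_i)$, which gives $K_{p'}(w')=K_p(w)$. Finally, \eqref{eq:column} is the restriction to one column of the inequality defining the completely bounded norm.

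\subsection{Factorization}
The next result takes the place of \cite[Theorem~5.3]{HY}. Its first step is the classical passage from vector-valued to weighted inequalities \cite{RdF,CS}.

\begin{theorem}\label{thm:factorization}
Let $1<p<\infty$, $p\ne2$, $1/s=|1/2-1/p|$ and $w\in A_p(\NN)$. For every invertible $u\in L_s^+(\NN)$ there is $v\ge u$ with $\|v\|_s\le2\|u\|_s$ such that the function
\[
 w_2=|v^{1/2}\ww|^4\quad(p>2),\qquad w_2=|v^{-1/2}\ww|^4\quad(p<2)
\]
belongs to $A_2(\NN)$ and satisfies $K_2(w_2)\le\sqrt2\,K_p(w)$.
\end{theorem}

\begin{proof}
Suppose that $p>2$. Put $K=K_p(w)$ and $\widetilde Hf=\ww H(\ww^{-1}f\ww^{-1})\ww$ for $f\in L_p(\NN)$. The exponent $q=s/2$ is conjugate to $p/2$. For $h\in L_q^+(\NN)$ and finitely many $f_i$, inequality \eqref{eq:column} gives
\[
 \sum_i\tau(h|\widetilde Hf_i|^2)\le K^2\max_{h'}\sum_i\tau(h'|f_i|^2).
\]
Here $h'$ ranges over the weakly compact convex set $\{h'\ge0:\|h'\|_q\le\|h\|_q\}$. By the minimax theorem, one element $h'$ of this set satisfies $\tau(h|\widetilde Hf|^2)\le K^2\tau(h'|f|^2)$ for all $f\in L_p(\NN)$.

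Starting from $h_0=u^2$, put $h_{n+1}=h_n'$ and $k=\sum_{n\ge0}2^{-n}h_n$. Then $k\ge u^2$, $\|k\|_q\le2\|u\|_s^2$, and
\[
 \|(\widetilde Hf)k^{1/2}\|_2\le\sqrt2K\|fk^{1/2}\|_2,\qquad\|k^{1/2}\widetilde Hf\|_2\le\sqrt2K\|k^{1/2}f\|_2 .
\]
The second inequality follows from the first, because $\widetilde H$ commutes with taking adjoints.

Diagonalize $k(x)$ measurably, with eigenvalues $k_j(x)$. In this basis the two norms are weighted $L_2$ norms on $\R\times\{1,\dots,d\}^2$, with weights $k_l(x)$ and $k_j(x)$ at the point $(x,j,l)$. Interpolation with change of measure \cite{SW} gives
\[
 \|k^{1/4}(\widetilde Hf)k^{1/4}\|_2\le\sqrt2K\|k^{1/4}fk^{1/4}\|_2 .
\]
This holds first for simple functions, and then on $L_p(\NN)$ by density and H\"older's inequality.

Let $v=k^{1/2}$. Then $v\ge u$ by operator monotonicity, and $\|v\|_s\le\sqrt2\|u\|_s$. The function $w_2=(\ww v\ww)^2$ is locally integrable by H\"older's inequality. By polar decomposition, the last estimate says that $H$ has norm at most $\sqrt2K$ on $\NN_c\subset L_2(\NN,w_2)$. In particular $w_2\in A_2(\NN)$.

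For $p<2$, apply this to $(p',w')$. We obtain the weight $(\ww^{-1}v\ww^{-1})^2$. Its inverse is $|v^{-1/2}\ww|^4$, and has the same constant $K_2$ by duality.
\end{proof}

\subsection{Extrapolation}
We follow the scheme of \cite{HY} and use the case $r=2$ of \cite[Lemma~2.10]{HY}. With $s$ as above, it states the following.
\begin{enumerate}
\item[(a)] If $p>2$ and $(x_\alpha)$ is a finite family in $L_p(\NN)$, then $\|\sup_\alpha^+x_\alpha\|_p$ is at most $4$ times the supremum of $\|\sup_\alpha^+u^{1/2}x_\alpha u^{1/2}\|_2/\|u\|_s$ over all invertible $u\in L_s^+(\NN)$.
\item[(b)] If $p<2$, $F\in L_p(\NN)$ and $\varepsilon>0$, then some invertible $u\in L_s^+(\NN)$ satisfies $\|u^{-1/2}Fu^{-1/2}\|_2\|u\|_s\le2\|F\|_p+\varepsilon$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:extrapolation}]
We may assume that $p\neq2$ and that the family is finite. Put $F=\ww f\ww$, $x_\alpha=\ww(T_\alpha f)\ww$ and $\Phi_0=\Phi(\sqrt2K_p(w))$.

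Let $p>2$. Given an invertible $u\in L_s^+(\NN)$, take $v$ and $w_2$ from Theorem~\ref{thm:factorization}. Since $u^{1/2}v^{-1/2}$ is a contraction, the hypothesis for $w_2$ gives
\[
 \big\|{\sup_\alpha}^+u^{1/2}x_\alpha u^{1/2}\big\|_2\le\big\|{\sup_\alpha}^+v^{1/2}x_\alpha v^{1/2}\big\|_2\le\Phi_0\|v^{1/2}Fv^{1/2}\|_2\le2\Phi_0\|u\|_s\|F\|_p .
\]
Apply (a) first to the restrictions of the $x_\alpha$ to bounded sets on which they are bounded. Monotone convergence then shows that $x_\alpha\in L_p(\NN)$. A second application of (a) gives the bound $8\Phi_0\|F\|_p$.

Let $p<2$. Choose $u$ by (b), and then $v$ by Theorem~\ref{thm:factorization}. H\"older's inequality, the hypothesis and $v^{-1}\le u^{-1}$ give
\[
 \big\|{\sup_\alpha}^+x_\alpha\big\|_p\le\|v\|_s\big\|{\sup_\alpha}^+v^{-1/2}x_\alpha v^{-1/2}\big\|_2\le2\Phi_0\|u\|_s\|u^{-1/2}Fu^{-1/2}\|_2\le2\Phi_0(2\|F\|_p+\varepsilon).
\]
Letting $\varepsilon\to0$ completes the proof.
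\end{proof}

\subsection{The obstruction for Calder\'on--Zygmund operators}
The example below is a weighted form of the failure of Pisier's property $(\alpha)$ in the Schatten classes \cite{Pi}.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Fix a real $\psi\in C_c^\infty(1/2,2)$ equal to $1$ on $[3/4,5/4]$. Let $T_\epsilon$ be the Fourier multiplier with symbol $\sum_{j=1}^d\epsilon_j\psi(4^{-j}\zeta)$, in the normalization where $e^{i\zeta x}$ has frequency $\zeta$. These symbols satisfy the Mikhlin conditions of every order, uniformly in $d$ and $\epsilon$. So the $L_2$ norms and the standard kernel constants are uniformly bounded. Each kernel is a Schwartz function, so by \eqref{eq:M} convolution with it is bounded on $L_r(\NN,w)$ for $w\in A_r(\NN)$.

The operators $T_\epsilon$ are self-adjoint, and the dual of $L_r(\NN,v^{-r})$ is $L_{r'}(\NN,v^{r'})$. Replacing $(r,p)$ by $(r',p')$ if necessary, we may assume that $r<p$.

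Fix a Schwartz function $\phi$ with spectrum in $[-1,1]$ and $|\phi|\ge1$ on $[0,1]$. Let $e_1,\dots,e_d$ be the standard basis of $\C^d$, and put
\[
 \xi_\epsilon(x)=\sum_{j=1}^d\epsilon_je^{i4^jx}e_j,\qquad f_\epsilon=\phi\,\xi_\epsilon e_1^* .
\]
Write $\xi$ and $f$ when all the signs equal $1$. Then $T_\epsilon f_\epsilon=f$ for every $\epsilon$. Define
\[
 u=\chi_{[0,1]}\big(d^{-1}\xi\xi^*+e_1e_1^*\big)+d^{-1}e^{-|x|}1_d,
\]
so that $\|u\|_s\le4$. Let $v\ge u$ with $\|v\|_s\le8$, and let $w=v^r$. Pointwise,
\[
 \|v^{1/2}f_\epsilon v^{1/2}\|_{S_r^d}=|\phi|\,\langle v\xi_\epsilon,\xi_\epsilon\rangle^{1/2}\langle ve_1,e_1\rangle^{1/2}.
\]
On $[0,1]$ we have $\langle v\xi,\xi\rangle\ge d$ and $\langle ve_1,e_1\rangle\ge1$. Hence $\|f\|_{L_r(\NN,w)}\ge d^{1/2}$.

On the other hand, averaging over the signs and using the Kahane--Khintchine inequality gives
\[
 \E_\epsilon\langle v\xi_\epsilon,\xi_\epsilon\rangle^{r/2}\le C_r(\tr v)^{r/2}\le C_r\big(d^{1-1/s}\|v(x)\|_{S_s^d}\big)^{r/2}.
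\]
Since $1/r=1/p+1/s$, H\"older's inequality yields
\[
 \E_\epsilon\|f_\epsilon\|_{L_r(\NN,w)}^r\le C_r\,d^{(1-1/s)r/2}\,\|\phi\|_p^r\,\|v\|_s^r .
\]
So some $\epsilon$ satisfies $\|f_\epsilon\|_{L_r(\NN,w)}\le C_{p,r}d^{1/2-1/2s}$. For this $\epsilon$ the norm of $T_\epsilon$ is at least $c_{p,r}d^{1/2s}$.
\end{proof}

\begin{remark}
For the trivial weight, $K_p(1)$ is bounded independently of $d$, because $S_p$ is a UMD space. Combining Theorems~\ref{thm:factorization} and~\ref{thm:obstruction} for $r=2<p$, we obtain weights with $K_2(w)\le C_p$ on which some normalized Calder\'on--Zygmund operator has norm at least $c_pd^{1/4-1/2p}$. By \eqref{eq:HtoM} and \cite[Theorem~1.1]{HY}, their $A_2(\NN)$ characteristics are bounded as well. The kernels are integrable, so the maximal truncations are at least as large. Hence the constant in the Calder\'on--Zygmund estimate of \cite{HY} must also grow with $d$.
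\end{remark}

\section{Open problems}\label{sec:problems}

\begin{enumerate}
\item We have not tried to optimize the exponents. What is the best power of $\|H\|_X$ in \eqref{eq:HtoM}?
\item Does $\|H\|_X$ control $K_p(w)$ independently of $d$ when $p\ne2$? If so, Theorem~\ref{thm:extrapolation} could be stated with $[w]_{HS_p}$ alone.
\item The proof of Theorem~\ref{thm:embedding} applies to dyadic cubes in $\R^n$, whereas Lemma~\ref{lem:A2} and Theorem~\ref{thm:domination} use analytic functions. Does \eqref{eq:HtoM} hold in $\R^n$ with the Riesz transforms in place of $H$?
\end{enumerate}

\end{document}
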